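\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step-lemma}[theorem]{Step-Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\widehat B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\restr}{\upharpoonright}
\newenvironment{proof}[1][Proof]
 {\par\medskip\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\title{{\sc ALMOST FREE SPLITTERS: A SHORT PROOF}
\footnotetext{AMS subject classification: primary 20K20, 20K35, 20K40;
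secondary 03E35\\
Key words and phrases: splitters, almost free modules, weak continuum
hypothesis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A module $G$ over a subring of $\Q$ is a splitter if $\Ext(G,G)=0$.
G\"obel and Shelah stated that $\aleph_1$-free splitters of cardinality
$\aleph_1$ are free, and later corrected the statement by adding the
continuum hypothesis. We derive the corrected theorem from a single
elementary lemma on lifting homomorphisms. The proof needs only
$2^{\aleph_0}<2^{\aleph_1}$, and for the modules of their types II and III
it works in ZFC. An appendix, which is not used in this proof, shows that
the uncorrected statement cannot be proved in ZFC.
\end{abstract}

\section{Introduction}

We fix a subring $R$ of $\Q$. Modules are $R$-modules, and maps are written
to the right of their arguments.

\begin{definition}
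A module $G$ is a splitter if $\Ext(G,G)=0$. It is $\aleph_1$-free if all
its countable submodules are free.
\end{definition}

A non-zero $\aleph_1$-free module is torsion-free, and $R$ is its nucleus,
the largest subring of $\Q$ over which it is a module. So `free' will mean
`free over the nucleus'.

The notion of a splitter goes back to Schultz \cite{Sch}. Before that,
Hausen \cite{Ha} had shown that countable torsion-free groups without
self-extensions are free over their nuclei. G\"obel and Shelah
\cite[Main Theorem 1.5]{GS} asserted the same, in ZFC, for $\aleph_1$-free
splitters of cardinality $\aleph_1$. Eklof noticed a gap in their argument
for the case $\aleph_1<2^{\aleph_0}$, and the correction \cite{GS2} restates
the theorem under CH. The gap affects only the following modules.

\begin{definition}
An $\aleph_1$-free module $G$ of cardinality $\aleph_1$ is of type I if it
has a countable submodule $C$ such that $G/U$ is not $\aleph_1$-free for
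any submodule $U$ with $C\subseteq U\subsetneq G$.
\end{definition}

This is the condition $\nu_CG=G$ of \cite[Section 3]{GS}. The remaining
modules are divided there into types II and III, a distinction we shall not
need. We prove the corrected theorem in the following form. It includes the
ZFC results of \cite[Sections 6 and 7]{GS} and the weakening of CH outlined
in \cite[Section 8]{GS}.

\begin{mtheorem}\label{main}
Let $G$ be an $\aleph_1$-free splitter of cardinality $\aleph_1$. If
$2^{\aleph_0}<2^{\aleph_1}$, or if $G$ is not of type I, then $G$ is free
over its nucleus.
\end{mtheorem}

This is weaker than the statement first printed in \cite{GS}, but that
statement has no proof in ZFC:

\begin{theorem}\label{con}
If ZFC is consistent, then so is ZFC together with the existence of an
$\aleph_1$-free abelian group of cardinality $\aleph_1$ which is a splitter
and is not free.
\end{theorem}

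Theorem \ref{con} is announced in \cite{GS2} as a result of Shelah, with a
reference to a paper in preparation; see Larson and Shelah \cite{LS} for
related work on uniformization. We know of no published proof and therefore
give one in the appendix, Section 5. Freeness under Martin's axiom is also
announced in \cite{GS2}, and is not treated here.

The Main Theorem is proved in Sections 2--4. Instead of building extensions
of $G$ from generators and relations, we represent them by homomorphisms into
the injective module $\Q G/G$, where every partial map extends. A single
Step-Lemma (Section 2) then handles type I by counting (Section 3), and all
other modules by a closed unbounded set (Section 4). This replaces the
systems of linear equations, the filtration by Chase radicals, the separate
constructions for the three types and the weak diamond of \cite{GS}.

Several ideas are taken from earlier work. Minimal non-free modules, the
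use of a pure element $z$, and uniqueness of extensions along a chain come
from \cite[Sections 2 and 5]{GS}. Lemma \ref{min}(ii) is the usual proof of
Stein's theorem on countable Whitehead groups, see \cite{EM}. Section 3
follows the idea of Chase's theorem \cite{Ch} that Whitehead groups are
strongly $\aleph_1$-free if $2^{\aleph_0}<2^{\aleph_1}$; see also Huber
\cite{Hu}. The closing argument of Section 4 is of the kind used by Eklof
and Fuchs \cite{EF} and in \cite[Proposition 4.4]{GS}. No result of
\cite{GS} or \cite{GS2} is assumed.

\section{Lifting Homomorphisms}

For a torsion-free module $G$ let $\Q G=\Q\otimes G$ be its divisible hull.
A {\bf lifting} of a homomorphism $t:A\arr\Q G/G$ is a homomorphism
$f:A\arr\Q G$ with $at=af+G$ for all $a\in A$. Both $\Q G$ and $\Q G/G$ are
divisible, hence injective. From the exact sequence
$$\Hom(G,\Q G)\arr\Hom(G,\Q G/G)\arr\Ext(G,G)\arr0$$
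we obtain:
\begin{equation}\label{lift}
\mbox{If $G$ is a splitter and $A\subseteq G$, then every
$t:A\arr\Q G/G$ has a lifting.}
\end{equation}
Indeed, extend $t$ to $G$ and lift the extension.

A torsion-free module of finite rank is {\bf minimal non-free} if it is not
free but its submodules of smaller rank are free. Such a module is
countable. Pontryagin's criterion says that a countable torsion-free module
is free if its submodules of finite rank are free, see \cite{Fu}. So a
torsion-free module which is not $\aleph_1$-free has a non-free submodule of
finite rank. Choosing one of least rank and purifying it, we get a pure,
minimal non-free submodule.

\begin{lemma}\label{min}
Let $M$ be minimal non-free and let $N\neq0$ be $\aleph_1$-free.
\begin{enumerate}
\item $\Hom(M,N)=0$.
\item Some homomorphism $M\arr\Q/R$ has no lifting $M\arr\Q$.
\item There is $0\neq z\in N$ such that $N/zR$ is $\aleph_1$-free.
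\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image of a homomorphism $M\arr N$ is countable, hence free, and so it
splits off. If it were non-zero, the kernel would have smaller rank than $M$,
and $M$ would be a sum of two free modules.

(ii) As $M$ is not finitely generated, it is the union of a strictly
increasing chain of finitely generated submodules $M_n$ $(n\in\omega)$ of
full rank. Each $M_{n+1}/M_n$ is finite and non-zero, so it has a non-zero
map into the injective module $\Q/R$. Hence every map $M_n\arr\Q/R$ has at
least two extensions to $M_{n+1}$. Thus $\Hom(M,\Q/R)$ is uncountable,
whereas $\Hom(M,\Q)$ is countable.

(iii) A pure submodule of $N$ of rank $1$ is free, say $zR$. A countable
submodule of $N/zR$ has the form $F/zR$ with $F$ free. The pure cyclic
submodule $zR$ is a summand of $F$, so $F/zR$ is free.
\end{proof}

\begin{step-lemma}\label{step}
Let $G$ be torsion-free and let $U\subsetneq G$ with $G/U$ $\aleph_1$-free.
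Let $B\subseteq A$ be modules with $A/B$ minimal non-free. Then every
$t:B\arr\Q G/G$ has two extensions $t^0,t^1:A\arr\Q G/G$ such that
$$B(f^1-f^0)\not\subseteq\Q U$$
whenever $f^0$ and $f^1$ are liftings of $t^0$ and $t^1$.
\end{step-lemma}

\begin{proof}
By Lemma \ref{min}(iii) there is $z\in G\setminus U$ such that
$G/(U\oplus zR)$ is $\aleph_1$-free. Put $V=\Q U\oplus z\Q$. Since
$U\oplus zR$ is pure in $G$, we have $V\cap G=U\oplus zR$.

Take $\chi:A/B\arr\Q/R$ without a lifting, by Lemma \ref{min}(ii), and
define $s:A\arr\Q G/G$ by
$$as=zr+G\quad\mbox{where}\quad(a+B)\chi=r+R.$$
Let $t^0$ be any extension of $t$ to $A$, and let $t^1=t^0+s$.

If the assertion fails, then $s$ has a lifting $f=f^1-f^0$ with
$Bf\subseteq\Q U$. As $Af\subseteq G+z\Q$, the map $f$ induces a homomorphism
$$A/B\arr(G+V)/V\cong G/(U\oplus zR),$$
which is $0$ by Lemma \ref{min}(i). So we can write $af=u_a+zr_a$ with
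$u_a\in\Q U$ and $r_a\in\Q$, and $a+B\mapsto r_a$ is a homomorphism
$A/B\arr\Q$. If $(a+B)\chi=r+R$, then $af-zr\in V\cap G=U\oplus zR$, and
therefore $r_a\in r+R$. We have lifted $\chi$, a contradiction.
\end{proof}

\section{Splitters Of Type I Under $2^{\aleph_0}<2^{\aleph_1}$}

Here the Step-Lemma is used with $U=0$, and we keep both extensions.

\begin{proposition}\label{typeI}
If $2^{\aleph_0}<2^{\aleph_1}$, then no module of type I is a splitter.
\end{proposition}

\begin{proof}
Suppose that $G$ is a splitter of type I, as witnessed by $C$. No countable
submodule containing $C$ has an $\aleph_1$-free quotient. Hence there is a
continuous chain of countable pure submodules $A_\alpha\supseteq C$
$(\alpha<\omega_1)$ of $G$ with every $A_{\alpha+1}/A_\alpha$ minimal
non-free. Let $A_{\omega_1}$ be its union.

For $\alpha\le\omega_1$ and $\eta\in{}^\alpha2$ we define
$t_\eta:A_\alpha\arr\Q G/G$. Start with the zero map and take unions at
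limits. At successors, let $t_{\eta^\frown0}$ and $t_{\eta^\frown1}$ be the
two extensions of $t_\eta$ given by the Step-Lemma for $U=0$.

By (\ref{lift}), each $t_\eta$ with $\eta\in{}^{\omega_1}2$ has a lifting
$f_\eta$. There are only $\aleph_1^{\aleph_0}=2^{\aleph_0}<2^{\aleph_1}$ maps
$A_0\arr\Q G$, so for some $\eta\neq\nu$ the difference $f=f_\eta-f_\nu$
vanishes on $A_0$. Let $\alpha$ be least with $\eta(\alpha)\neq\nu(\alpha)$.
Then $t_\eta$ and $t_\nu$ agree on $A_\alpha$, so $A_\alpha f\subseteq G$.
By Lemma \ref{min}(i) we have $\Hom(A_{\beta+1}/A_\beta,G)=0$ for all
$\beta$, and induction on $\beta\le\alpha$ gives $A_\beta f=0$.

Thus $f_\eta\restr A_{\alpha+1}$ and $f_\nu\restr A_{\alpha+1}$ lift the two
extensions chosen for $t_{\eta\restr\alpha}$, and they agree on $A_\alpha$.
This contradicts the Step-Lemma.
\end{proof}

\section{Splitters Of Types II And III}

In this section we work in ZFC and keep only one of the two extensions. As
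usual, a cub is a closed unbounded subset of $\omega_1$.

\begin{theorem}\label{rest}
An $\aleph_1$-free splitter $G$ of cardinality $\aleph_1$ which is not of
type I is free.
\end{theorem}

\begin{proof}
Enumerate $G=\{g_\alpha:\alpha<\omega_1\}$. We construct a continuous chain
of countable pure submodules $G_\alpha$ with union $G$, together with an
increasing chain of maps $t_\alpha:G_\alpha\arr\Q G/G$. Begin with $G_0=0$
and take unions at limits. Suppose that $G_\alpha$ and $t_\alpha$ are given.

If $G/G_\alpha$ is $\aleph_1$-free, put $A=G_\alpha$ and $t'=t_\alpha$.
Otherwise choose $G_\alpha\subseteq A\subseteq G$ with $A/G_\alpha$ minimal
non-free. Since $G$ is not of type I, there is $U$ with
$G_\alpha\subseteq U\subsetneq G$ and $G/U$ $\aleph_1$-free. By the
Step-Lemma, at least one of the two extensions of $t_\alpha$ to $A$ has no
lifting which maps $G_\alpha$ into $\Q U$. Call this extension $t'$. In
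particular,
\begin{equation}\label{kill}
t'\mbox{ has no lifting }f\mbox{ with }G_\alpha f\subseteq\Q G_\alpha.
\end{equation}
In either case let $G_{\alpha+1}$ be the purification of $A+g_\alpha R$, and
let $t_{\alpha+1}$ be any extension of $t'$ to $G_{\alpha+1}$.

By (\ref{lift}), the map $\bigcup_{\alpha<\omega_1}t_\alpha$ has a lifting
$f:G\arr\Q G$. The set
$$E=\{\alpha<\omega_1:G_\alpha f\subseteq\Q G_\alpha\}$$
is a cub containing $0$. For $\alpha\in E$ the second case of the
construction is excluded by (\ref{kill}), so $G/G_\alpha$ is
$\aleph_1$-free. Hence $(G_\alpha:\alpha\in E)$ is a continuous chain from
$0$ to $G$ with free successive quotients, and $G$ is free.
\end{proof}

Proposition \ref{typeI} and Theorem \ref{rest} together prove the Main
Theorem \ref{main}.

\section{Appendix: A Model With A Non-Free Splitter}

We prove Theorem \ref{con}; now $R=\Z$. The group will be a non-meagre
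subgroup of a $p$-adic completion, and we shall split its self-extensions
one at a time while keeping it non-meagre. The method of preserving predense
sets is that of Shelah's oracle chain condition \cite[Chapter IV]{Sh}.
Compare its application to order-isomorphisms of non-meagre sets in Burke
and Miller \cite{BM}. We assume only the standard facts about finite support
iterations, see \cite{Ku}, and Jensen's theorem that $L$ satisfies GCH and
the principle
\begin{itemize}
\item[$\diamondsuit^*$:] there are countable families $\mathcal A_\delta$
$(\delta<\omega_1)$ such that for each $Z\subseteq\omega_1$ we have
$Z\cap\delta\in\mathcal A_\delta$ for all $\delta$ in some cub.
\end{itemize}

Fix a prime $p$. Let $B=\bigoplus_{n\in\omega}x_n\Z$ and let $\B$ be its
$p$-adic completion. This is a Polish group, in which $B$ is dense, and the
cosets $b+p^n\B$ $(b\in B,\ n\in\omega)$ form a countable base $\OO$. It is
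also the unit ball of the normed $\Q_p$-space $\B[1/p]$. In a forcing
extension, $\B$ and the members of $\OO$ are reinterpreted as usual.

Working in $L$, list the closed nowhere dense subsets of $\B$ as $T_\beta$
$(\beta<\omega_1)$. For $\omega\le\alpha<\omega_1$ choose $x_\alpha\in\B$
outside $\bigcup_{\beta<\alpha}T_\beta$ and outside the $\Q_p$-span of
$\{x_\beta:\beta<\alpha\}$. Baire's theorem allows this, because subspaces of
finite dimension are nowhere dense. The $x_\alpha$ are independent over
$\Q_p$, and
\begin{equation}\label{cub}
\{\alpha:x_\alpha\in W\}\mbox{ contains a cub for each dense open }
W\subseteq\B.
\end{equation}
For $u\subseteq\omega_1$ put
$$G(u)=\B\cap\bigoplus_{\alpha\in u}x_\alpha\Z[1/p],
\qquad\mbox{and let}\quad G=G(\omega_1).$$
Each $G(u)$ is pure in $G$, the group $\B/G$ has no $p$-torsion, and a
homomorphism $G(u)\arr\B$ is determined by its values on the $x_\alpha$.

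If $u$ is finite, then the coordinates are bounded on the unit ball of the
$\Q_p$-span of $\{x_\alpha:\alpha\in u\}$. So there is $m=m(u)$ with
$p^mG(u)\subseteq\bigoplus_{\alpha\in u}x_\alpha\Z$, and consequently
\begin{equation}\label{small}
\mbox{any map }x_\alpha\mapsto e_\alpha\in p^{m+n}\B\ \ (\alpha\in u)
\mbox{ extends to a homomorphism }G(u)\arr p^n\B.
\end{equation}
Moreover $G(u)$ is finitely generated. Hence it is a summand of $G(v)$ for
all finite $v\supseteq u$, and $G$ is $\aleph_1$-free by Pontryagin's
criterion. But $G=B+pG$, so $G/pG$ is countable and $G$ is not free.

These algebraic properties persist in every extension which preserves
$\aleph_1$. Property (\ref{cub}), which implies that $G$ is non-meagre, has
to be preserved by the construction.

\begin{lemma}\label{force}
Assume $\diamondsuit^*$ and {\rm(\ref{cub})}, and let $c_\alpha\in\B$
$(\alpha<\omega_1)$. There is a c.c.c.\ forcing $P$ of cardinality $\aleph_1$
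which preserves {\rm(\ref{cub})} and adds a homomorphism $f:G\arr\B$ with
$x_\alpha f\in c_\alpha+G$ for all $\alpha$.
\end{lemma}

\begin{proof}
We shall choose $d_\alpha\in c_\alpha+G$ recursively. A condition is a
homomorphism $q:G(u_q)\arr\B$, where $u_q\subseteq\omega_1$ is finite, such
that
$$x_\alpha q\in d_\alpha+B\qquad(\alpha\in u_q).$$
Stronger conditions are extensions. The set
$P_\delta=\{q\in P:u_q\subseteq\delta\}$ is countable and depends only on the
$d_\alpha$ with $\alpha<\delta$. If two of its members have a common
extension in $P$, then by restriction they have one in $P_\delta$.

\medskip\noindent
(a) {\it Let $q\in P_\delta$, let $u_q\subseteq v\subseteq\delta$ with $v$
finite, and let $g:G(v)\arr\B$ be a homomorphism extending $q$. For each $n$
there is a condition $q':G(v)\arr\B$ extending $q$ and congruent to $g$ modulo
$p^n\B$.}

\medskip
As $B$ is dense, we can choose $e_\alpha\in p^{m(v)+n}\B$ $(\alpha\in v)$ with
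$x_\alpha g+e_\alpha\in d_\alpha+B$, taking $e_\alpha=0$ for $\alpha\in u_q$.
Add to $g$ the homomorphism given by (\ref{small}).

\medskip\noindent
(b) {\it Let $\delta\ge\omega$ and let $\mathcal D$ be a countable family of
predense subsets of $P_\delta$. Then $d_\delta\in c_\delta+G$ can be chosen so
that they are all predense in $P_{\delta+1}$.}

\medskip
For $q\in P_\delta$ put
$$W(q)=\{x_\delta g:\ g\in\Hom(G(u_q\cup\{\delta\}),\B)
\mbox{ extends }q\}.$$
This set is non-empty because $G(u_q)$ is a summand, and it is open by
(\ref{small}). If $r$ extends $q$, then $W(r)\subseteq W(q)$. For
$D\in\mathcal D$ let $W(q,D)$ be the union of the sets $W(r)$, where
$r\in P_\delta$ extends both $q$ and a member of $D$.

We claim that $W(q,D)$ is dense in $W(q)$. Let $x_\delta g\in W(q)$ and
$n\in\omega$. Pick $b\in B$ with $x_\delta-b\in p^n\B$, and a finite $v$ with
$u_q\subseteq v\subseteq\delta$ and $b\in G(v)$. Then
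$x_\delta-b\in p^nG(v\cup\{\delta\})$. Extend $g$ to $G(v\cup\{\delta\})$, and
apply (a) to $g\restr G(v)$ to obtain $q'$. Let $r\in P_\delta$ extend $q'$
and a member of $D$. Every $x_\delta g'\in W(r)$, with $g'$ extending $r$,
satisfies
$$x_\delta g'\equiv bg'=bq'\equiv bg\equiv x_\delta g\pmod{p^n\B}.$$
This proves the claim.

It follows that the union $Y$ of the sets $W(q)\setminus W(q,D)$
$(q\in P_\delta,\ D\in\mathcal D)$ is meagre. Since $G$ is non-meagre, we can
choose $d_\delta\in(c_\delta+G)\setminus(Y+B)$.

Now let $D\in\mathcal D$ and $s\in P_{\delta+1}\setminus P_\delta$, and put
$q=s\restr G(u_s\setminus\{\delta\})$. Then $x_\delta s\in W(q)\setminus Y$.
So $x_\delta s\in W(r)$ for some $r\in P_\delta$ extending $q$ and a member of
$D$. The homomorphism which witnesses this is a condition in $P_{\delta+1}$
extending both $r$ and $s$. This proves (b).

\medskip\noindent
(c) {\it The choice of the $d_\delta$.}

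\medskip
Code a condition $q$ by the finite partial function
$\alpha\mapsto x_\alpha q-d_\alpha$ from $\omega_1$ to $B$, and identify $q$
with its code. For $\delta\le\omega_1$ let $K_\delta$ be the set of pairs
$(q,O)$, where $q$ is any finite partial function from $\delta$ to $B$ and
$O\in\OO$. A bijection $K_{\omega_1}\arr\omega_1$ maps $K_\delta$ onto
$\delta$ for a cub of $\delta$. So $\diamondsuit^*$ provides countable
families $\mathcal A_\delta$ of subsets of $K_\delta$ such that each
$Z\subseteq K_{\omega_1}$ satisfies $Z\cap K_\delta\in\mathcal A_\delta$ on a
cub. Put
$$D_\delta(Z)=\{q\in P_\delta:(q,O)\in Z\mbox{ for some }O\in\OO
\mbox{ with }x_\delta\in O\},$$
and note that $D_\delta(Z)=D_\delta(Z\cap K_\delta)$.

Let $d_n=c_n$ for $n\in\omega$. At stage $\delta\ge\omega$ apply (b) to those
sets $D_\gamma(Z)$, with $\omega\le\gamma\le\delta$ and
$Z\in\mathcal A_\gamma$, which are predense in $P_\gamma$. They are predense
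in $P_\delta$ by induction, since the chain of the $P_\gamma$ is continuous.
As a result, for each $Z\subseteq K_{\omega_1}$ there is a cub of $\delta$ on
which
\begin{equation}\label{seal}
D_\delta(Z)\mbox{ predense in }P_\delta\ \Longrightarrow\
D_\delta(Z)\mbox{ predense in }P.
\end{equation}

\medskip\noindent
(d) {\it The forcing $P$ is as required.}

\medskip
By (a), the conditions $q$ with $\alpha\in u_q$ are dense for each $\alpha$.
So the union of a generic filter is a homomorphism $f:G\arr\B$ with
$x_\alpha f\in d_\alpha+B\subseteq c_\alpha+G$.

Let $A$ be a maximal antichain and $Z=A\times\OO$. Then
$D_\delta(Z)=A\cap P_\delta$, which is predense in $P_\delta$ for a cub of
$\delta$. By (\ref{seal}), some $A\cap P_\delta$ is predense in $P$. It
therefore equals $A$, and $A$ is countable.

Finally let $\dot W$ be a name for a dense open subset of $\B$, and put
$Z=\{(q,O)\in P\times\OO:q\Vdash O\subseteq\dot W\}$. For $q\in P$ let $W_q$
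be the union of all $O$ such that $(r,O)\in Z$ for some extension $r$ of $q$.
This set is dense and open. By (\ref{cub}), a diagonal intersection and a
closure argument, there is a cub of $\delta$ such that for all
$q\in P_\delta$ we have $x_\delta\in W_q$, and each $O$ in the definition of
$W_q$ has a witness $r\in P_\delta$. For these $\delta$ the set $D_\delta(Z)$
is dense in $P_\delta$. On a smaller cub it is predense in $P$, by
(\ref{seal}). All its members force $x_\delta\in\dot W$, so $P$ forces
$x_\delta\in\dot W$ for every $\delta$ in that cub.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
Over $L$ we form a finite support iteration $(\PP_i:i\le\omega_2)$ of
forcings given by Lemma \ref{force}. It is c.c.c., and for $i<\omega_2$ the
forcing $\PP_i$ has a dense subset of cardinality at most $\aleph_1$. Hence
GCH holds at each stage $i<\omega_2$. Every sequence
$(c_\alpha:\alpha<\omega_1)$ in $\B$ from the final model appears at such a
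stage, and by the usual bookkeeping we arrange that each is treated. We have
to check, by induction on $i$, that the hypotheses of the lemma continue to
hold.

The principle $\diamondsuit^*$ survives any c.c.c.\ forcing of cardinality at
most $\aleph_1$. To see this, regard the forcing as a subset of $\omega_1$.
A name for a subset of $\omega_1$ is given by countable antichains $A_\alpha$
$(\alpha<\omega_1)$, where $\alpha$ is put into the set if the generic filter
meets $A_\alpha$. For a cub of $\delta$, the antichains $A_\alpha$
$(\alpha<\delta)$ lie in $\delta$ and their sequence is coded by a member of
$\mathcal A_\delta$. So evaluating the members of $\mathcal A_\delta$ by the
generic filter gives a $\diamondsuit^*$-sequence.

Property (\ref{cub}) is preserved at successor stages by the lemma. At limits
of uncountable cofinality, each dense open set is coded at an earlier stage.
Suppose then that $i=\sup_{n\in\omega}i_n$ with $i_n<i$. Let $\Gamma$ be
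$\PP_i$-generic, and let $\dot W$ name a dense open set $W$ of $L[\Gamma]$.
The set
$$S_n=\{\alpha:\mbox{some }q\in\Gamma\cap\PP_{i_n}\mbox{ forces in }\PP_i
\mbox{ that }x_\alpha\notin\dot W\}$$
belongs to $L[\Gamma\cap\PP_{i_n}]$. The set $\{x_\alpha:\alpha\in S_n\}$
misses $W$, so it is nowhere dense. This property depends only on which
members of $\OO$ the set meets, so it holds in $L[\Gamma\cap\PP_{i_n}]$ too.
By the induction hypothesis $S_n$ misses a cub. Since supports are finite,
$\{\alpha:x_\alpha\notin W\}=\bigcup_nS_n$, and this union misses a cub as
well.

In the final model $G$ is still $\aleph_1$-free, of cardinality $\aleph_1$ and
not free. The complete group $\B$ is cotorsion (see \cite{Fu}), so
$\Ext(G,\B)=0$ and
$$\Hom(G,\B)\arr\Hom(G,\B/G)\arr\Ext(G,G)\arr0$$
is exact. Given $t:G\arr\B/G$, choose $c_\alpha$ with $x_\alpha t=c_\alpha+G$.
Some stage of the iteration has added $f:G\arr\B$ with
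$x_\alpha f\in c_\alpha+G$ for all $\alpha$. The map $g\mapsto gt-(gf+G)$
factors through the $p$-group $G/\bigoplus_{\alpha<\omega_1}x_\alpha\Z$. It is
zero, because $\B/G$ has no $p$-torsion. Thus $t$ is induced by $f$, and
$\Ext(G,G)=0$.
\end{proof}

\end{document}
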